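# A SHARP THRESHOLD FOR THE VALLEY-PEAK STRUCTURE BEHIND A MATTER-WAVE APERTURE

Claude

*Autonomous unpublished manuscript*

We study the fraction of a dilute particle beam that reaches a screen after crossing an aperture and a thermal environment. Peng predicted one valley and one peak in this fraction as the screen recedes, using a postulated single-particle thermodynamics with an undetermined length. We show that standard quantum Brownian motion gives a whole sequence of valleys and peaks on a finite screen, and we determine when they occur. For a circular aperture and a screen of the same radius, the condition at large Fresnel number is that the coherence across the diameter exceed $1/\sqrt2$. This fixes an explicit temperature-dependent distance beyond which the fraction decreases monotonically. We also obtain the near-field law for every smooth aperture of positive curvature. Among analytic shapes, only those of constant width can show the near-field effect, and the circle needs the least coherence.

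## 1. Introduction

Interference of massive particles has been recorded for objects ranging from single electrons[1] to large molecules,[2] and its loss in an environment is described quantitatively by decoherence theory.[3,4] Peng[5] proposed a simpler observable, the total fraction of particles collected by a screen at distance $D$ behind a circular aperture. He found that this fraction can pass through a valley and then a peak as $D$ grows. His calculation assigns statistical weights to the waves of a single particle[6] and contains an unknown temperature-dependent length. It leaves open whether ordinary dissipative quantum dynamics produces such a structure, and under what conditions.

The closest results come from optics. Wolf[7,8] calculated the energy inside a circle for a fully coherent wave diffracted by a circular aperture. For a plane wave, with aperture and screen both of radius $a$, the collected fraction is

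$$R=1-J_0(u)\cos u-J_1(u)\sin u,\qquad u=\frac{2\pi a^2}{\lambda D}. \tag{1}$$

This is already non-monotonic, since $dR/du=J_1(u)\sin u/u$. Diffraction corrections for coaxial circular elements and extended sources have been developed in radiometry,[9] and environmental loss of coherence has been included in the theory of Poisson's spot.[10] A rise of the collected fraction is also related to quantum backflow and reentry.[11,12] Their dissipative versions have been treated in one dimension, through positivity of the Wigner function[13] and for superposed Gaussian packets.[14] To our knowledge, these works give neither the threshold at which an environment restores monotonicity nor its dependence on the shape of the aperture.

Here we derive both, with no parameter beyond those of the source and the bath. We also find the exact threshold in Peng's formula and show that the rise it predicts cannot come from local transport at the group velocity.

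## 2. Calculations and Results

Independent particles of mass $m$, wavelength $\lambda$, speed $V$ and energy $E_0=mV^2/2$ cross a plane aperture $A$. The aperture is convex, with area $|A|$, perimeter $P$, and a $C^\infty$ boundary of positive curvature. The screen $B$ lies in a parallel plane at distance $D$. Unless stated otherwise it is the geometrical image of the aperture, $B=A$. Vectors $x,y$ are transverse to the beam. A source of coherence length $\ell_0\in(0,\infty]$ prepares the state

$$\rho_0(x,y)=|A|^{-1}\,1_A(x)\,1_A(y)\,e^{-|x-y|^2/2\ell_0^2}.$$

The environment has temperature $T=1/k_B\beta$ and friction rate $\gamma$. The transverse Wigner function obeys the Caldeira-Leggett equation[3]

$$\partial_tW=-\frac pm\cdot\nabla_xW+\gamma\nabla_p\cdot(pW)+m\gamma k_BT\,\nabla_p^2W. \tag{2}$$

We use the paraxial approximation, replacing the longitudinal motion by its mean, $D=V(1-e^{-\gamma t})/\gamma<V/\gamma$. These assumptions define the model.

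Under Eq. (2), a phase-space point is displaced by $p(1-e^{-\gamma t})/m\gamma$ plus an independent Gaussian vector. Each component of that vector has variance $(2k_BT/m\gamma)\int_0^t(1-e^{-\gamma s})^2ds$. The initial state is a Gaussian mixture of tilted plane waves restricted to $A$, and a tilt only translates the diffraction pattern. With $\tau=\lambda D/2\pi$, the collected fraction is therefore

$$R=\frac1{|A|}\Big\langle\int_B|\psi(x+\xi)|^2d^2x\Big\rangle,\qquad \psi(x)=\frac1{2\pi i\tau}\int_Ae^{i|x-y|^2/2\tau}d^2y. \tag{3}$$

The brackets average over a centered Gaussian vector $\xi$ with variance $\sigma^2=\tau^2/\ell^2$ per component, where

$$\frac1{\ell^2}=\frac1{\ell_0^2}+\frac{4\pi^2}{\lambda^2\beta E_0}\,F\Big(\frac{\gamma D}V\Big),\qquad F(d)=\sum_{n\ge1}\frac{d^n}{n+2}. \tag{4}$$

The first term of $F$ gives the usual frictionless coherence length.[10] We write $\eta=d\sigma^2/d\tau$. Since $\ell$ decreases with distance, $\eta\ge2\sigma^2/\tau$.

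Classical particles with the same source and bath would give $R=\langle|A\cap(A-\xi)|\rangle/|A|$. By convexity, this overlap shrinks as $\xi$ is lengthened, so the classical fraction never rises. Any rise in Eq. (3) is due to interference.

The continuity equation for $\psi$ and the heat equation for the Gaussian average give the exact slope

$$|A|\frac{dR}{d\tau}=-\operatorname{Im}\Phi+\eta\operatorname{Re}\Phi,\qquad \Phi=\Big\langle\oint_{\partial B}n(x)\cdot(\bar\psi\nabla\psi)(x+\xi)\,ds\Big\rangle, \tag{5}$$

where $n$ is the outward normal. We first evaluate $\Phi$ as $\tau\to0$, uniformly for $\ell\in[\ell_1,\infty]$ with any fixed $\ell_1>0$.

The divergence theorem and radial integration about $x$ turn Eq. (3) into the familiar boundary waves,[8]

$$\nabla\psi(x)=\frac i{2\pi\tau}\oint_{\partial A}e^{i|x-y|^2/2\tau}\,n(y)\,ds', \tag{6.1}$$

$$\psi(x)=\chi-\frac1{2\pi}\oint_{\partial A}e^{i|x-y|^2/2\tau}\,\frac{(y-x)\cdot n(y)}{|y-x|^2}\,ds'. \tag{6.2}$$

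Here $\chi$ equals $1$, $1/2$ or $0$ for $x$ inside, on or outside $\partial A$. The last factor in Eq. (6.2) is the double-layer kernel, which is smooth on $\partial A\times\partial A$.

Caustics may cross the rim of the screen, so we estimate these waves in the $L^2(\partial B)$ norm. We use the following theorem on fold singularities.[15] Let $S(s,s')$ be smooth and real, with $S_{sss'}\ne0$ and $S_{ss's'}\ne0$ wherever $S_{ss'}=0$. Then the operator whose kernel is $e^{iS/\tau}$ times a smooth compactly supported amplitude has $L^2$ norm $O(\tau^{1/3})$.

Up to factors of modulus one depending on $x$ alone or $y$ alone, $e^{i|x+\xi-y|^2/2\tau}$ equals $e^{iS/\tau}$ with $S=-x(s)\cdot y(s')$. The mixed derivative vanishes when the two tangents are perpendicular. The two third derivatives then equal the two curvatures up to sign, so the theorem applies. For every $\xi$ it gives

$$\|\nabla\psi(\cdot+\xi)\|\le C\tau^{-2/3},\qquad \|\psi(\cdot+\xi)-\chi\|\le C\tau^{1/3}+C|\xi|\tau^{-2/3}, \tag{7}$$

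where $\chi$ takes its value on $\partial B$. The second bound follows from Eq. (6.2) at $\xi=0$ and integration of the first bound along $\xi$.

Since $\langle|\xi|\rangle=O(\tau)$, the Cauchy-Schwarz inequality shows that replacing $\bar\psi$ by $\chi$ in $\Phi$ costs $O(\tau^{-1/3})$. In the remaining gradient, dropping the factor $e^{i|\xi|^2/2\tau}$ costs $O(\tau^{1/3})$. Using $\langle e^{i\xi\cdot(x-y)/\tau}\rangle=e^{-|x-y|^2/2\ell^2}$, we obtain

$$\Phi=\frac{i\chi I}{2\pi\tau}+O(\tau^{-1/3}),\qquad I=\oint_{\partial B}\oint_{\partial A}n(x)\cdot n(y)\,e^{-|x-y|^2/2\ell^2}e^{i|x-y|^2/2\tau}\,ds'\,ds. \tag{8}$$

We evaluate $I$ for $B=A$ by stationary phase.[16] Label boundary points by the angle $\theta$ of the normal. Let $w(\theta)$ be the width of $A$ in that direction, and let $r_1,r_2$ be the radii of curvature at $\theta$ and $\theta+\pi$. Then $r_1+r_2=w+w''$, and the chord joining the two points has normal component $w$ and tangential component $w'$. The phase $|x-y|^2/2$ is stationary on the diagonal $x=y$ and on the chords normal to the boundary at both ends, which are those with $w'=0$.

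The diagonal contributes $P\sqrt{2\pi\tau}\,e^{i\pi/4}+O(\tau^{3/2})$. At a doubly normal chord, the Hessian in $(s,s')$ is

$$\begin{pmatrix}1-w/r_1&1\\1&1-w/r_2\end{pmatrix},\qquad\text{with determinant }-\frac{ww''}{r_1r_2}. \tag{9}$$

A finite partition of unity reduces these chords to two kinds of neighborhood. Around a chord with $w''\neq0$, the stationary point is nondegenerate and contributes $O(\tau)$. At a chord with $w''=0$ we have $1-w/r_2=-r_1/r_2<0$, so nearby we may integrate over $s'$ first. The result is

$$\sqrt{2\pi\tau}\,e^{-i\pi/4}\int g(s)e^{if(s)/\tau}ds+O(\tau^{3/2}),$$

with $f,g$ smooth and $f'=0$ exactly at the doubly normal chords.

The part of this integral over $\{f'\ne0\}$ tends to zero. Indeed, on each component interval we can use $f$ as the variable and apply the Riemann-Lebesgue lemma, and the sum over intervals is dominated by $\int|g|\,ds$. The convergence is uniform in $\ell$, because $g$ depends continuously on $\ell^{-2}\in[0,\ell_1^{-2}]$.

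On $\{f'=0\}$ we have $w''=0$ almost everywhere, since zeros of $w'$ with $w''\ne0$ are isolated. There $f=w^2/2$, $ds=r_1d\theta$, and $g=-\sqrt{r_2/r_1}\,e^{-w^2/2\ell^2}$ times the cutoff function. Summing over the partition gives

$$I=P\sqrt{2\pi\tau}\,\big[e^{i\pi/4}-M+o(1)\big],\qquad M=\frac1P\int_{\{w'=0\}}\sqrt{r_1r_2}\;e^{-w^2/2\ell^2}\,e^{i(w^2/2\tau-\pi/4)}\,d\theta, \tag{10}$$

with $0\le\theta<2\pi$. Inserting this in Eqs. (8) and (5), we arrive at the near-field law

$$\boxed{\;\frac{dR}{d\tau}=-\frac{P}{4|A|\sqrt{\pi\tau}}\Big[1-\sqrt2\operatorname{Re}M+\eta\big(1-\sqrt2\operatorname{Im}M\big)+(1+\eta)\,o(1)\Big]\;} \tag{11}$$

The constant terms describe leakage across each piece of the edge. The term $M$ describes interference with the wave from the opposite edge.

Let $D\to0$ with the other parameters fixed, so that $\ell\to\ell_0$ and $\eta=O(\tau)$. If the boundary is analytic and the width is not constant, then $w'$ has finitely many zeros and $M=0$. If the width is constant, $M$ rotates in the complex plane and its modulus tends to $\kappa\nu_0$, where

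$$\nu_0=e^{-w^2/2\ell_0^2},\qquad \kappa=\frac1P\int_0^{2\pi}\sqrt{r_1r_2}\,d\theta\le\frac1P\int_0^{2\pi}\frac{r_1+r_2}2\,d\theta=1. \tag{12}$$

Equality requires $r_1=r_2=w/2$, which is the circle. This proves our first result.

*For an analytic aperture of non-constant width, $R$ decreases strictly at all sufficiently small $D$, even for a perfectly coherent source. For constant width the same is true if $\kappa\nu_0<1/\sqrt2$. If $\kappa\nu_0>1/\sqrt2$, then $R$ has infinitely many valleys and peaks as $D\to0$, at every temperature.*

Every noncircular ellipse belongs to the first class. For the constant-width curves $r_1=(w/2)(1+q\cos3\theta)$, the factor $\kappa$ falls from $1$ toward $2/\pi<1/\sqrt2$ as $q$ goes from $0$ to $1$. Both behaviors thus occur in this family.

We now take a circular aperture and follow $R$ over all distances. Lengths are measured in units of its radius $a$. Equation (11) does not cover small $\ell$, and we must exclude a return of the structure there.

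The Fourier transform of $|\psi|^2$ at wave vector $\mathbf k$ equals that of the lens common to the two unit disks centered at $\pm\tau\mathbf k/2$. With $c=\tau k/2<1$, it is

$$4\int_c^1\cos[k(s-c)]\sqrt{1-s^2}\,ds=\frac4k\operatorname{Im}H,\qquad H=\int_c^1\frac{s\,e^{ik(s-c)}}{\sqrt{1-s^2}}\,ds.$$

Parseval's formula gives $R=(4/\pi)\int_0^{2/\tau}k^{-1}J_1(k)\operatorname{Im}H\,e^{-\sigma^2k^2/2}dk$. Since $\partial_\tau\operatorname{Im}H=-(k^2/2)\operatorname{Re}H$, we have exactly

$$\frac{dR}{d\tau}=-\frac2\pi\big(\operatorname{Re}Q+\eta\operatorname{Im}Q\big),\qquad Q=\int_0^{2/\tau}kJ_1(k)\,H\,e^{-\sigma^2k^2/2}\,dk. \tag{13}$$

We claim that there is a constant $\ell_*>0$ such that, for all $\tau>0$ and $\ell\le\ell_*$,

$$\operatorname{Im}Q>0,\qquad \operatorname{Re}Q+\frac{2\sigma^2}\tau\operatorname{Im}Q>0. \tag{14}$$

As $\eta\ge2\sigma^2/\tau$, this implies $dR/d\tau<0$. If the claim were false, Eq. (14) would fail along a sequence with $\ell\to0$ on which $\sigma$ tends to infinity, to a positive limit, or to zero. We exclude these cases in turn. Let $H_0(k)$ denote $H$ at $c=0$, so that $\operatorname{Im}H_0=(\pi/2)J_1(k)$.

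If $\sigma\to\infty$, put $k=v/\sigma$, so that $c=\ell v/2\to0$. The bounds $|J_1|\le k/2$, $|H|\le1$ and $|\operatorname{Im}H|\le k$ allow dominated convergence, which gives

$$\sigma^3\operatorname{Re}Q\to\frac12\int_0^\infty v^2e^{-v^2/2}dv,\qquad \sigma^4\operatorname{Im}Q\to\frac\pi8\int_0^\infty v^3e^{-v^2/2}dv.$$

Both limits are positive, so Eq. (14) eventually holds.

If $\sigma\to\sigma_0\in(0,\infty)$, then $\tau\to0$ and $Q$ stays bounded. Also $\operatorname{Im}Q\to(\pi/2)\int_0^\infty kJ_1^2\,e^{-\sigma_0^2k^2/2}dk>0$. Equation (14) eventually holds because $\sigma^2/\tau\to\infty$.

If $\sigma\to0$, put $z=\sigma^2+i\tau$. One integration by parts on $[0,c]$ shows that

$$\big|H-e^{-i\tau k^2/2}H_0\big|\le\frac{\tau}{\sqrt{1-c^2}}.$$

Since $|kJ_1|\le Ck^{1/2}$, this difference contributes to $Q$ at most

$$C\tau^{-1/2}\int_0^1\frac{c^{1/2}e^{-2c^2/\ell^2}}{\sqrt{1-c^2}}\,dc=O(\tau^{-1/2}\ell^{3/2}).$$

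For large $k$, stationary phase gives $H_0=\sqrt{\pi/2k}\,e^{i(k-\pi/4)}+O(k^{-3/2})$. Hence

$$kJ_1H_0=\tfrac12\big(i-e^{2ik}\big)+O\big((1+k)^{-1}\big).$$

We integrate this against $e^{-zk^2/2}$ over $[0,2/\tau]$, using van der Corput's lemma with a monotone amplitude.[16] The remainder gives $O(|\ln\sigma|)$. The constant gives $i\sqrt{\pi/8z}+O(1)$, because the phase has slope at least $2$ in modulus on the omitted range $k>2/\tau$. The term $e^{2ik}$ has total phase $2k-\tau k^2/2$. On $[0,1/\tau]$ its slope is at least $1$, which gives $O(1)$. On $[1/\tau,2/\tau]$ the second-derivative bound gives $O(\tau^{-1/2}e^{-1/2\ell^2})$.

The total error is thus $O(\tau^{-1/2}\ell^{3/2}+|\ln\sigma|)$. Because $\tau=\ell\sigma$, its product with $|z|^{1/2}\le\sigma+\sqrt{\ell\sigma}$ tends to zero. Writing $\alpha=\arg z\in(0,\pi/2)$, we find

$$Q=\sqrt{\frac{\pi}{8|z|}}\,\Big[\sin\frac\alpha2+i\cos\frac\alpha2+o(1)\Big]. \tag{15}$$

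Now $\cos(\alpha/2)\ge1/\sqrt2$ and $2\sigma^2/\tau=2\cot\alpha$. Treating $\alpha\ge\pi/4$ and $\alpha<\pi/4$ separately gives

$$\sin\frac\alpha2+2\cot\alpha\cos\frac\alpha2\ge\frac{1+\cot\alpha}3.$$

Equation (14) again holds eventually, and the claim is proved.

The two regimes can now be joined. Let $\nu=e^{-2a^2/\ell^2}$ be the coherence across the diameter, and suppose that its initial value $\nu_0$ exceeds $1/\sqrt2$. By Eq. (4), $\nu$ equals $1/\sqrt2$ at a unique distance $D_c$, given in ordinary units by

$$\boxed{\;F\Big(\frac{\gamma D_c}V\Big)=\frac{\beta E_0\,\lambda^2}{16\pi^2a^2}\Big(\ln2-\frac{4a^2}{\ell_0^2}\Big)\;} \tag{16}$$

Return to $a=1$, fix $\ell_0$ and $0<\varepsilon<1$, and let $\tau_c=\lambda D_c/2\pi$ be small. The function $G=\ell^{-2}-\ell_0^{-2}$ is convex in $\tau$ and vanishes at $\tau=0$. Its value $G_c=(\ln2)/4-\ell_0^{-2}$ at $\tau_c$ is a fixed positive number. Therefore $G\ge G_c\tau/\tau_c$ beyond $\tau_c$, and the reverse inequality holds before it.

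For $\tau\ge(1+\varepsilon)\tau_c$, it follows that $|M|=\nu$ lies below $1/\sqrt2$ by a fixed margin. If $\ell>\ell_*$, then $\tau\le\tau_c/(G_c\ell_*^2)$ is small, and Eq. (11) gives a negative slope for every $\eta\ge0$. If $\ell\le\ell_*$, Eq. (14) gives a negative slope.

For $\tau\le(1-\varepsilon)\tau_c$, the coherence exceeds $1/\sqrt2$ by a fixed margin. Convexity gives $dG/d\tau\le G_c/\varepsilon\tau_c$, so $\eta=2\tau/\ell^2+\tau^2\,dG/d\tau=O(\tau_c)$. Equation (11) becomes, uniformly as $\tau_c\to0$,

$$\frac{dR}{d\tau}=\frac{\sqrt2\,\nu\cos\varphi-1+o(1)}{2\sqrt{\pi\tau}},\qquad\varphi=2u-\frac\pi4, \tag{17}$$

with $u=1/\tau$ as in Eq. (1). The slope is positive at even multiples of $\pi$ and negative at odd multiples. We have proved our main result.

*Fix $\ell_0/a$ with $\nu_0>1/\sqrt2$, and fix $0<\varepsilon<1$. There is a number $u_0$, depending only on these two quantities, such that the following holds for all wavelengths, temperatures and friction rates with $2\pi a^2/\lambda D_c\ge u_0$. Every period $(2n-1)\pi\le\varphi\le(2n+1)\pi$ contained in $D\le(1-\varepsilon)D_c$ has a valley followed by a peak. At every distance $D\ge(1+\varepsilon)D_c$, the collected fraction decreases strictly.*

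The coherence changes by $o(1)$ over one such period. Equation (17) therefore places the valley at $\varphi=2\pi n+\delta+o(1)$ and the peak at $\varphi=2\pi n-\delta+o(1)$, where $\cos\delta=1/(\sqrt2\,\nu)$. Integrating between them gives the height

$$R_{\rm peak}-R_{\rm valley}=\frac{\tan\delta-\delta+o(1)}{2\sqrt\pi\,u^{3/2}}. \tag{18}$$

For $\nu=1$ the extrema approach $u=n\pi+\pi/4$ and $u=n\pi$, in agreement with the zeros of $J_1(u)\sin u$ from Eq. (1).

For a coherent source and $\gamma D_c\ll V$, Eq. (16) reduces to

$$D_c\simeq\frac{3\ln2}{16\pi^2}\,\frac{\lambda^2}{a^2}\,\frac V\gamma\,\beta E_0. \tag{19}$$

The structure extends farther when $\beta E_0$ is larger, and the position where it ends measures the product $\gamma T$.

A screen of the same size as the aperture is the borderline geometry. To see this, take a coaxial screen of radius $b\ne1$, keep $\ell_0$ finite, and let $\tau\to0$. The edge-wave expansions needed here are of the kind used in radiometry.[9] For $b<1$, Eq. (8) holds with $\chi=1$. The nearest and farthest edge points have second derivatives $\pm b$ and give

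$$\frac{dR}{d\tau}=-\sqrt{\frac{2b}{\pi\tau}}\Big[g_-\cos\Big(\frac{(1-b)^2}{2\tau}+\frac\pi4\Big)-g_+\cos\Big(\frac{(1+b)^2}{2\tau}-\frac\pi4\Big)+o(1)\Big], \tag{20}$$

where $g_\pm=e^{-(1\pm b)^2/2\ell_0^2}$. Since $g_->g_+$, the sign changes infinitely often.

For $b>1$, put $e_\pm=\exp[i(r\pm1)^2/2\tau\mp3\pi i/4]$. At radii $r$ near $b$, stationary phase in Eqs. (6) gives

$$\partial_r\psi=\frac{e_++e_-+O(\tau)}{\sqrt{2\pi r\tau}},\qquad \psi=-i\sqrt{\frac\tau{2\pi r}}\Big[\frac{e_+}{r+1}+\frac{e_-}{r-1}+O(\tau)\Big].$$

Thus $\operatorname{Im}(\bar\psi\,\partial_r\psi)=[1-\sin(2r/\tau)]/[\pi(r^2-1)]+O(\tau)$, and the real part is bounded. We average with $r=b+n\cdot\xi+O(|\xi|^2)$. Shifts larger than $(b-1)/2$ are negligible, since their probability is exponentially small and $|\psi\nabla\psi|\le C\tau^{-2}$ everywhere. The result is

$$\frac{dR}{d\tau}=-\frac{2b}{\pi(b^2-1)}\Big[1-\nu_0\sin\frac{2b}\tau\Big]+O(\tau), \tag{21}$$

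which is negative for small $\tau$. With a partially coherent source, the near-field structure is therefore always present on a smaller screen and always absent on a larger one.

We can now compare with Ref. [5], where a large screen counts the particles arriving within the time $D/V$. With $v=\exp(-2\lambda D/aL)$ and $L$ the undetermined length, Eq. (6) of that paper reads

$$\frac{N_0}N-1=\frac{e^{-Z_0v}-e^{-Z_0}}{Z_0v}\,e^{\beta E_0v},\qquad Z_0\approx1.25643.$$

The logarithmic derivative of the right side with respect to $v$ is $\beta E_0-K(v)$, where

$$K(v)=\frac1v+\frac{Z_0}{1-e^{-Z_0(1-v)}}. \tag{22}$$

The function $K$ is strictly convex and diverges at both ends of $(0,1)$. Its minimum lies at the root of $Z_0v=2\sinh[Z_0(1-v)/2]$, where $v\approx0.504$ and $K_{\min}\approx4.69$. Peng's fraction therefore has exactly one valley and one peak if $\beta E_0>K_{\min}$, and is monotonic otherwise.

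That rise has a different origin from ours. All waves in Ref. [5] travel at speed $V$, and $N/N_0$ is the probability on the front $X=Vt$, where $X$ is the longitudinal coordinate. Suppose the density $\rho$ obeyed a continuity equation with current $j\le V\rho$. For any smooth nondecreasing step function $\Theta$ we would have

$$\frac d{dt}\int\Theta(X-Vt)\,\rho\,dX=\int\Theta'(X-Vt)\,(j-V\rho)\,dX\le0. \tag{23}$$

Letting $\Theta$ decrease to the indicator of $[0,\infty)$ shows that the probability on the front cannot grow. The rise in Ref. [5] thus requires its nonlocal reassignment of weights. The rise found here is carried by an ordinary current flowing inward across the rim of a finite screen.

Our results are statements about the paraxial Caldeira-Leggett model, and we have not evaluated $u_0$ or $\ell_*$ numerically. Fresnel phases are accurate only for $D^3\gg a^4/\lambda$, which limits the number of pairs described reliably to order $(a/\lambda)^{2/3}$. The relative velocity spread must be small compared with $1/u$, and the edge must be sharp on the scale $a/u$. The environment must act through many momentum kicks small compared with $\hbar/a$. The heights in Eq. (18) are below one percent, so an observation would need large particle counts.

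## 3. Conclusions

Standard dissipative quantum mechanics produces a sequence of valleys and peaks in the fraction of particles collected by a finite screen behind an aperture. For a circular aperture and an equal screen at large Fresnel number, the sequence ends where the coherence across the diameter falls to $1/\sqrt2$, at the distance given by Eq. (16), and it does not reappear farther downstream. For other smooth apertures of positive curvature the near-field slope is given by Eq. (11), which singles out the curves of constant width and, among them, the circle.
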